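\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\title{\bf The Scaling Limits of Galton--Watson Trees\\ with Integer Types}
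\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textit{Which random trees are scaling limits of multi-type Galton--Watson trees?}\end{center}
The conjectured answer is the class of self-similar Markov trees of Bertoin, Curien and Riera. We prove that every non-degenerate scaling limit whose decoration is positive on the skeleton is obtained by gluing Lamperti transforms of L\'evy processes according to a characteristic quadruplet. Nothing is assumed about the offspring distributions. Conversely, every compact tree of this form is a scaling limit.

Unless the decoration is non-increasing, the quadruplets that occur are exactly those whose cumulant takes a non-positive value. In the non-increasing case there is a further family of infinite-dimensional limits, which has to be added to the conjectured list.
\end{abstract}

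\section{Introduction}

\paragraph{Self-similar Markov trees.} Two theorems of Lamperti explain the importance of positive self-similar Markov processes: scaling limits are self-similar \cite{Lam62}, and a positive self-similar Markov process is a time-changed exponential of a L\'evy process \cite{Lam72}. Bertoin, Curien and Riera \cite{BCR} have built the branching counterparts of these processes, the self-similar Markov trees (ssMt). They are random \textbf{decorated trees} $\T=(T,d,\rho,g)$, that is, compact rooted real trees with an upper semi-continuous (usc) function $g:T\to\mathbb{R}_+$. The input of the construction is a characteristic quadruplet $(\mathrm a,\sigma^2,\bXi;\alpha)$. An individual with label $x$ jumps to $xy_0$ and has children with labels $xy_1,xy_2,\dots$ at rate $x^{-\alpha}\bXi(\dd\y)$, while $\mathrm a$ and $\sigma^2$ govern the continuous part of its motion. The tree is obtained by gluing the life segments of all individuals. The Brownian and stable trees, fragmentation trees and the growth-fragmentation trees of random planar geometry arise in this way.

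The whole theory starts from a quadruplet. This is also true of the invariance principles in \cite{HM,Dad,BCR}, and of the increasing couplings of Curien, Fleurat and Twigt \cite{CFT}. Is anything lost by doing so? The introduction of \cite{CFT} records two expectations: ssMt should be characterized by their Markov and scaling properties, and they should exhaust the scaling limits of Galton--Watson trees with types in $\mathbb{Z}_+$. The second is stated as a conjecture by Curien, Hu and Qian \cite{CHQ}. We prove that it holds once the list of ssMt is suitably enlarged, and obtain a precise form of the first along the way.

\subsection{The classification theorem}

\paragraph{Scaling limits.} For $m\in\mathbb{Z}_+$, let $\pi_m$ be a law on finite, possibly empty, sequences of non-negative integers. It describes the types of the children of an individual of type $m$. We assume that the resulting Galton--Watson trees are a.s.\ finite. Each individual is drawn as a unit segment decorated by its type, with its children attached at the top; a junction receives the largest adjacent type. Given $a_n>0$, let $\T_n$ be the tree started from type $n$, with distances divided by $a_n$ and decoration divided by $n$. A law $\Q$ is a \textbf{scaling limit of index} $\alpha>0$ if $\T_n$ converges in distribution to $\Q$, in the Gromov--hypograph topology of \cite{BCR}, for some $(\pi_m)$ and some sequence $(a_n)$ which is regularly varying with index $\alpha$.

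We call $\Q$ \textbf{proper} if, almost surely,
\[
T\neq\{\rho\},\qquad g(\rho)=1,\qquad g>0\ \text{ on the skeleton of }T.
\]
The last two conditions are part of the definition of a ssMt in \cite{BCR}. We write $\Q_x$ for the law of $(T,x^\alpha d,\rho,xg)$ under $\Q$.

\begin{theorem}[Classification of the scaling limits]\label{thm:main}
Let $\alpha>0$ and let $\Q$ be a proper law. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Scaling limit.} The law $\Q$ is a scaling limit of index $\alpha$ of Galton--Watson trees with integer types.
\item \textbf{Markov property.} The decoration a.s.\ has no spikes and, for every $h>0$, the subtrees above level $h$ with a positive initial label are independent given these labels, a subtree with label $x$ having law $\Q_x$.
\item \textbf{Lamperti representation.} The law $\Q$ is that of the tree glued from a characteristic quadruplet $(\mathrm a,\sigma^2,\bXi;\alpha)$.
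\end{enumerate}
When they hold, one can take $a_n=n^\alpha$ in (i), and exactly one reduced quadruplet satisfies (iii).
\end{theorem}

The definitions are given in full in Section \ref{sec:background}. A few comments are in order.
\begin{itemize}
\item There is no moment, monotonicity or regularity assumption on $(\pi_m)$. In particular, individuals of microscopic type may have descendants of macroscopic type.
\item Having \textbf{no spikes} means that each value of $g$ is nearly attained on small segments nearby. This is weaker than the c\`adl\`ag assumption in Lamperti's theorem. It cannot be removed from (ii), see Example \ref{ex:spikes}, and it is a conclusion in (i). Positivity on the skeleton cannot be removed either, see Example \ref{ex:zero}.
\item A quadruplet is \textbf{reduced} if individuals follow the strictly largest label at each splitting and die when there is a tie. This is a variant of the locally largest bifurcator of \cite{BCR}.
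\end{itemize}
The closest earlier characterizations are those of self-similar fragmentations by Bertoin \cite{Ber} and of L\'evy trees by Weill \cite{Wei}. Bertoin and Mallein \cite{BM} characterized branching L\'evy processes, which correspond to $\alpha=0$, under an exponential moment assumption. Here no such moment is available in advance, and it may fail to exist.

\paragraph{Idea of the proof.} Convergence of hypographs does not control the types along a given branch, so we never try to pass to the limit in $(\pi_m)$. We work instead with \emph{fresh} families, namely families of disjoint subtrees which are independent with laws $\Q_x$ given their labels. By compactness, such a family cannot contain many large labels. This simple bound lets freshness pass to the limit, which gives the Markov and strong Markov properties. It also makes the labels c\`adl\`ag and, when they can increase, produces a Malthusian exponent.

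The main obstacle is that an usc function can be positive on the skeleton even though the labels along a branch reach $0$ and start again. We use the Malthusian exponent to tag a branch, and show that the set of times at which its label touches $0$ has no isolated point. Positivity of $g$ makes this closed set countable, so it is empty. Lamperti's time change then applies along the locally largest branch.

\subsection{Which quadruplets occur?}

In Theorem \ref{thm:main}, the only constraint on the quadruplet is that the glued tree be compact. This can almost always be read from the \textbf{cumulant}
\begin{equation}\label{eq:kappa}
\kappa(\gamma)=\frac{\sigma^2\gamma^2}{2}+\mathrm a\gamma+\int\bXi(\dd\y)\Big(\sum_{i\geq0}y_i^\gamma-1-\gamma\log y_0\,\mathbf 1_{|\log y_0|\leq1}\Big)\in(-\infty,\infty],\qquad\gamma\geq0,
\end{equation}
where $0^\gamma=0$ for all $\gamma\geq 0$.

\begin{theorem}[Compactness and the cumulant]\label{thm:cumulant}
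Consider a reduced characteristic quadruplet.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa(\gamma)\leq0$ for some $\gamma\geq0$, the glued tree is a.s.\ compact.
\item Suppose that the glued tree is a.s.\ compact and that $\kappa(\gamma)>0$ for all $\gamma\geq0$. Then the labels are non-increasing along lines of descent and, for every $d<\infty$, the lower Minkowski dimension of the tree exceeds $d$ with positive probability.
\end{enumerate}
\end{theorem}

Thus a proper scaling limit is a subcritical or critical ssMt as soon as its decoration can increase, or its dimension is bounded. Case (ii) does occur, see Example \ref{ex:exotic}, so the conjecture fails if ssMt are required to have $\min\kappa\leq0$. We do not have an explicit criterion for compactness within case (ii).

Part (i) was known when $\kappa$ takes negative values \cite{RW,BCR}. When $\min\kappa=0$, it was proved in \cite{CHQ} under differentiability and moment assumptions, using a theorem of A\"id\'ekon, Hu and Shi \cite{AHS}. We remove these assumptions. The first assertion of (ii) extends the explosion theorem of Bertoin and Stephenson \cite{BS} for growth-fragmentations.

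\tableofcontents

\section{Particles, fresh families and gluing}\label{sec:background}

This section sets up the vocabulary and proves two lemmas on fresh families. We then recall the gluing construction and check that (iii) implies (ii) in Theorem \ref{thm:main}.

\subsection{Background on decorated trees}

The hypograph of $\T$ is the compact set $\{(v,x):v\in T,\ 0\leq x\leq g(v)\}$. The distance $d_{\mathbb H}$ compares roots and hypographs, in the Hausdorff sense, over all isometric embeddings of two trees into a common space. It makes the set $\TT$ of isomorphism classes Polish \cite[Section 1.4]{BCR}. A convergent sequence can be embedded into a single compact space so that roots and hypographs converge.\footnote{We work with a measurable choice of representatives, and all $\sigma$-fields are completed.}

The \textbf{level} of $v\in T$ is $|v|=d(\rho,v)$. The skeleton is the union of the segments $[\rho,v)$, and a segment is \emph{vertical} if it is contained in some $[\rho,v]$. A \textbf{particle} at level $h\geq0$ is a connected component $C$ of $\{v:|v|>h\}$. Its closure contains one more point $o(C)$, its root. We write $h(C)=h$ and define the \textbf{height} and the \textbf{label} of $C$ by
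\[
H(C)=\sup_{v\in C}|v|-h(C),\qquad \ell(C)=\limsup_{C\ni v\to o(C)}g(v)\ \leq\ g(o(C)).
\]
Let $\T_C$ be the tree $C\cup\{o(C)\}$, decorated by $g$ on $C$ and by $\ell(C)$ at the root. Two particles are either nested or disjoint, and those containing $C$ are its ancestors.

The \textbf{trunk} of $C$ is the segment from $o(C)$ to a fixed highest point of $C$. The sub-particles of $C$ containing that point are its trunk particles. The other sub-particles rooted on the trunk are its \textbf{bushes}. Let $N_r(T)<\infty$ be the largest number of points of $T$ at mutual distances at least $r$. We shall use three elementary facts.
\begin{enumerate}[label=(T\arabic*)]
\item There are at most $N_r(T)$ disjoint particles of height at least $r$, and at most $N_r(T)$ vertical segments of length at least $r$ with disjoint interiors. (Consider their top points.)
\item The bushes of $C$ are rooted strictly above $o(C)$, and their heights tend to $0$ as their roots tend to $o(C)$. If $C'$ is a trunk particle and $h(C')\downarrow h(C)$, then $\T_{C'}\to\T_C$. (The hypograph over $C$ is dense in that of $\T_C$.)
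\item If $g>0$ on the skeleton, only countably many particles have label $0$. (Along a vertical segment entering such a particle, its root is isolated from above in one of the sets $\{g>1/k\}$.)
\end{enumerate}

\begin{definition}[No spikes]
The decoration has no spikes if, for every $v\in T$ and $b<g(v)$, each neighborhood of $v$ contains a non-degenerate segment on which $g>b$.
\end{definition}

In that case the labels determine $g$: for any dense set $D$ of levels,
\begin{equation}\label{eq:envelope}
g(v)=\lim_{\eps\to0}\,\sup\{\ell(C):h(C)\in D,\ d(o(C),v)<\eps\}.
\end{equation}

\subsection{Fresh families}

Fix $\alpha>0$ and a proper law $\Q$, and let $\T$ have law $\Q$. The label $\ell(\tau)$ of a decorated tree $\tau$ is its decoration at the root.

\begin{definition}[Freshness]
A random countable family $\cL$ of decorated trees with positive labels is fresh given a $\sigma$-field $\cG$ if, for all measurable $f:\TT\to[0,1]$,
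\[
\E\Big[\prod_{\tau\in\cL}f(\tau)\ \Big|\ \cG\Big]=\E\Big[\prod_{\tau\in\cL}\Q_{\ell(\tau)}(f)\ \Big|\ \cG\Big].
\]
We omit $\cG$ when it is trivial. A family of particles is fresh if the trees $\T_C$ are. The law $\Q$ is \textbf{Markov} if, for every $h>0$, the particles at level $h$ with a positive label are fresh.
\end{definition}

In other words, given $\cG$ and the labels, the members of $\cL$ are independent with laws $\Q_\ell$. A subfamily selected by looking only at the labels, with ties broken at random, is again fresh.

Since $x\mapsto\Q_x$ is continuous and $g(\rho)=x$ under $\Q_x$, we have the following principle.
\begin{itemize}
\item[$(\star)$] If finite fresh families converge in law jointly with their labels, and the limiting labels are positive, then the limit is fresh and the limiting labels are the root decorations of the limiting trees.
\end{itemize}
The last clause matters because $\ell$ is not continuous on $\TT$.

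\begin{lemma}[Few large labels]\label{lem:tight}
Fix $\delta>0$. In a fresh family of disjoint particles of $\T$, the number of labels at least $\delta$ is bounded in probability, uniformly over all such families.
\end{lemma}

\begin{proof}
Choose $r>0$ with $\Q_x(H\geq r)\geq1/2$ for all $x\geq\delta$. By (T1), the probability of having $k$ such labels is at most $\PP(N_r(T)\geq k/4)+\PP(\mathrm{Bin}(k,1/2)<k/4)$.
\end{proof}

\begin{lemma}[Freshness passes to the limit]\label{lem:closure}
Let $\Gamma$ be a random set of particles of $\T$ at a common random level $R$. Suppose that for all $\delta,\eps>0$ there is, possibly on a larger probability space, a family $\cL$ of disjoint particles such that:
\begin{enumerate}[label=(\alph*)]
\item $\cL$ is fresh given $\cG$, and each of its members has label at least $\delta$, has level at most $R+\eps$, and is contained in a member of $\Gamma$;
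\item with probability at least $1-\eps$, every $C\in\Gamma$ with $\ell(C)>\delta$ and $H(C)>\eps$ contains a member of $\cL$.
\end{enumerate}
Then the members of $\Gamma$ with a positive label are fresh given $\cG$.
\end{lemma}

\begin{proof}
Fix $\delta$ which is a.s.\ not the label of a member of $\Gamma$; almost every $\delta$ will do. Put $\Gamma_\delta=\{C\in\Gamma:\ell(C)>\delta\}$ and let $\cL_k$ correspond to $\eps=1/k$. Fix $\beta>0$. By Lemma \ref{lem:tight} and freshness, there is $r>0$ such that for each $k$, with probability at least $1-\beta$, all members of $\cL_k$ have height larger than $r$. Using (b) and letting $k\to\infty$, the same holds for $\Gamma_\delta$. In particular $\Gamma_\delta$ is a.s.\ finite.

Only finitely many $C\in\Gamma$ have $H(C)>r$. For $k$ large, each of them satisfies two properties. First, by (T2), its sub-particles of level at most $R+1/k$ and height larger than $r$ are trunk particles. Second, if $\ell(C)<\delta$, all these sub-particles have label smaller than $\delta$. Hence, with probability at least $1-2\beta-o(1)$, the family $\cL_k$ consists of exactly one trunk particle in each member of $\Gamma_\delta$. By (T2), the trees of $\cL_k$ converge in probability to those of $\Gamma_\delta$.

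The labels of $\cL_k$ lie in $[\delta,\sup g]$. We may thus apply $(\star)$ along a subsequence, jointly with any bounded $\cG$-measurable variable, and find that $\Gamma_\delta$ is fresh given $\cG$. Finally let $\delta\to0$.
\end{proof}

\subsection{Construction by gluing}\label{sec:gluing}

We follow \cite[Chapter 2]{BCR}, but make no assumption on the cumulant. In a \textbf{characteristic quadruplet}, $\mathrm a\in\mathbb{R}$, $\sigma^2\geq0$, $\alpha>0$, and $\bXi$ is a measure on the sequences $\y=(y_0,y_1,\dots)\neq(1,0,0,\dots)$ with $y_0\geq0$ and $y_1\geq y_2\geq\dots\to0$. It satisfies
\[
\int(1\wedge\log^2y_0)\,\bXi(\dd\y)<\infty\qquad\text{and}\qquad\bXi(y_1>\eps)<\infty\quad\text{for all }\eps>0.
\]
The quadruplet is \textbf{reduced} if $\bXi$ is carried by $\{y_0>y_1\}\cup\{y_0=0,\ y_1=y_2\}$.

Take a Poisson measure with intensity $\dd s\,\bXi(\dd\y)$. Let $\xi$ be the L\'evy process with drift $\mathrm a$, Gaussian coefficient $\sigma^2$ and jumps $\log y_0$, killed at the first time $\zeta$ at which an atom has $y_0=0$. As part of the definition, we require that $\xi$ be killed or drift to $-\infty$. Equivalently, $z=\int_0^\zeta\e^{\alpha\xi_s}\dd s$ is a.s.\ finite. The label process $(X_t)_{0\leq t<z}$ equals $\e^{\xi_s}$ at time $t=\int_0^s\e^{\alpha\xi_r}\dd r$. At that time, an atom $(s,\y)$ with $s\leq\zeta$ creates children whose labels are the non-zero terms of $(\e^{\xi_{s-}}y_i)_{i\geq1}$. The point process $\eta$ records the birth times and labels. We write $P_x$ for the law of $(X,\eta)$ after multiplying labels by $x$ and times by $x^\alpha$.

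Start from an ancestor with law $P_1$ and, recursively, give each child with label $x$ an independent process with law $P_x$. Glue the segment $[0,z_u]$ of each individual $u$ onto that of its parent, at its birth time. This gives a real tree $T^\circ$, whose completion is denoted by $T$. We let $g(v)$ be the largest of the values $X^u_t$ and $X^u_{t-}$ attached to $v$, and set $g=0$ outside $T^\circ$. The quadruplet is called \textbf{compact} if $T$ is a.s.\ compact.

\begin{lemma}[Large labels use length]\label{lem:null}
For every $\delta>0$ there is $r>0$ with the following property. Almost surely, if infinitely many individuals have $\sup X^u>\delta$, then infinitely many stay above $\delta/2$ throughout a time interval of length $r$. In particular, for a compact quadruplet, only finitely many individuals exceed $\delta$.
\end{lemma}

\begin{proof}
Choose $r$ so that, from any $x\geq\delta$, the process $X$ stays above $x/2$ until time $r$ with probability at least $1/2$. Reveal the individuals one by one, parents before children. By the strong Markov property of $X$, the conditional probability that the next one stays above $\delta/2$ for a time $r$ is at least half the conditional probability that it exceeds $\delta$. We conclude by the conditional Borel--Cantelli lemma and (T1).
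\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii) in Theorem \ref{thm:main}]
For a compact quadruplet, Lemma \ref{lem:null} shows that $g$ is usc. It has no spikes because each $X^u$ is c\`adl\`ag. The trunk of a particle $C$ initially follows some individual $u$ from some time $t<z_u$. By Lemma \ref{lem:null} again, $\ell(C)=X^u_t>0$. So the law of the tree is proper.

Now reveal the individuals generation by generation, each only up to level $h$. An individual which is at level $h$ with label $x$ continues as an independent process with law $P_x$, by the Markov property of $(X,\eta)$. With its later descendants it forms a tree with law $\Q_x$, and these trees are independent (compare \cite[Chapter 4]{BCR}).
\end{proof}

We record two standard formulas. Let $\psi$ be defined as in \eqref{eq:kappa} with only the term $i=0$ in the sum, so that $\E[\e^{\gamma\xi_s};s<\zeta]=\e^{s\psi(\gamma)}$. Put $\phi(\gamma)=\int\sum_{i\geq1}y_i^\gamma\,\bXi(\dd\y)$, so that $\kappa=\psi+\phi$. By the compensation formula, the initial labels $\chi_i$ of the children of the ancestor satisfy $\E\sum\chi_i^\gamma=\phi(\gamma)\int_0^\infty\e^{s\psi(\gamma)}\dd s$. Therefore, provided that $\bXi(y_1>0)>0$,
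\begin{equation}\label{eq:mean}
\E\sum_i\chi_i^\gamma\leq1\iff\kappa(\gamma)\leq0.
\end{equation}
If $\kappa(\gamma)\leq0$, the same computation shows that $X_t^\gamma$ plus the sum of $\chi_i^\gamma$ over the births up to time $t$ is a supermartingale. An induction on the number of generations then gives
\begin{equation}\label{eq:super}
\E\sum_{h(C)=h}\ell(C)^\gamma\leq1,\qquad h\geq0.
\end{equation}

\section{Scaling limits are Markov}

In this section we prove that (i) implies (ii). The Markov property comes first, and is then used to exclude spikes.

\subsection{Passing to the limit in stopping lines}

\begin{proposition}[Fresh covers]\label{prop:cover}
Let $\Q$ be a proper scaling limit, and let $h,\delta,\eps>0$. One can couple $\T$ with a finite fresh family of disjoint particles, with labels at least $\delta$ and levels in $[h,h+\eps]$, whose closures cover $\{v:h<|v|<h+\eps,\ g(v)>\delta\}$. Consequently $\Q$ is Markov.
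\end{proposition}

\begin{proof}
\textbf{Step 1: The limiting subtrees.} In $\T_n$, consider the individuals of type larger than $\delta n$ whose segment starts at a level in $[h,h+\eps]$, and which have no ancestor with these two properties. Let $x^n_i$ be their types divided by $n$, and $\tau^n_i$ the subtrees that they generate. Given the types, these are independent rescaled Galton--Watson trees. By regular variation, their laws tend to $\Q_x$ when $x^n_i\to x>0$.

The variables $N_r(T_n)$ and $\max_ix^n_i$ are tight, so the proof of Lemma \ref{lem:tight} shows that the number of subtrees is tight. Along a subsequence, and using Skorokhod's representation, $(\T_n,(x^n_i,\tau^n_i)_i)$ converges a.s.\ to some $(\T,(x_i,\tau_i)_i)$. The family $(\tau_i)$ is fresh, with labels $x_i\geq\delta$.

Embed all the $\T_n$ into one compact space. Along a further subsequence, $\tau^n_i$ converges there to a copy of $\tau_i$, made of descendants of a point $v_i\in T$ with $|v_i|\in[h,h+\eps]$ and $g(v_i)\geq x_i$. Let $w\in\tau_i\setminus\{v_i\}$ and let $w'$ lie in the same particle rooted at $v_i$. If $\tau^n_i\ni w_n\to w$ and $T_n\ni w'_n\to w'$, the last common ancestor of $w_n$ and $w'_n$ is eventually strictly above the root of $\tau_i^n$. Hence $w'_n\in\tau^n_i$ eventually.

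It follows that $\tau_i\setminus\{v_i\}$ is a union of particles rooted at $v_i$, that the decoration of $\tau_i$ equals $g$ on them, and that these sets are disjoint for different $i$. Moreover, a point $v$ with $h<|v|<h+\eps$ and $g(v)>\delta$ is a limit of points with decoration larger than $\delta$. So it belongs to some $\tau_i$.

\smallskip
\textbf{Step 2: Each subtree is a single particle.} We claim that under $\Q$ there is a.s.\ a single particle at level $0$, and that its label is $1$. Otherwise there are $r,c>0$ and $q<1$ such that, with probability at least $c$, the root is $r$-\emph{defective}. Here a point $v$ is called $r$-defective if it carries either two particles of height at least $r$, or one such particle on which $g\leq q\,g(v)$ within distance $r$ of $v$.

For any $r',\delta>0$, a decorated tree has finitely many $r'$-defective points with $g\geq\delta$. Indeed, each particle of height at least $r'$ contains a point of a fixed finite $r'/2$-net. Points of the first kind are thus branch points of a finite tree. Points of the second kind lie on finitely many vertical segments entering the corresponding particles. On such a segment, $g$ drops by a factor $q$ between any two of them at distance at most $r'$, while staying in $[\delta,\sup g]$.

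Since $g>0$ on the skeleton, there is $\delta>0$ such that infinitely many levels $t>0$ satisfy $\PP(\exists v:|v|=t,\ g(v)>\delta)>\delta$. Surround $k$ of these levels by disjoint intervals and apply Step 1 to each interval. With probability at least $c\delta$, the interval contains the level of a $\delta^\alpha r$-defective point with $g\geq\delta$. So there are at least $c\delta k/2$ such points with probability at least $c\delta/2$. As $k$ is arbitrary, this is a contradiction.

The claim shows that $\tau_i=\T_{C_i}$ for a particle $C_i$ with label $x_i$, which is the first assertion. The second follows from Lemma \ref{lem:closure}, with $\Gamma$ the set of all particles at level $h$.
\end{proof}

\subsection{Behavior near the root}\label{sec:root}

In this subsection $\Q$ is any proper Markov law. A tree $\T_C$ has a single particle at level $0$, whose label is the root decoration. By the Markov property the same holds a.s.\ for $\T$, so we may speak of its trunk and bushes.

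Call a level \textbf{regular} if a.s.\ no particle at that level has label $0$. By (T3) and Fubini's theorem, almost every level is regular. We can therefore fix $\theta>0$ such that all the levels in
\[
D=\bigcup_{j\geq0}D_j,\qquad D_j=\theta2^{-j}\mathbb{Z}_+,
\]
are regular. Nested grids are used in a similar way in \cite{BM}. A $D_j$-particle is a particle with level in $D_j$, and its \emph{successors} are its sub-particles at the next level of $D_j$.

Applying the Markov property inside successive subtrees shows that the $D_j$-particles and their labels form a multi-type Galton--Watson process. Given its first generations, the trees above the last one are independent with laws $\Q_\ell$. A \textbf{line} is a set of disjoint $D_j$-particles for which the membership of $C$ depends only on the labels of $C$, of its ancestors in the grid, and of their siblings. By the branching property at stopping lines \cite{Jag}, a line is fresh given the labels of all $D_j$-particles that are not strict descendants of its members.

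Fix $\eps\in(0,1/2)$. A collection of numbers is \emph{calm} if one of them lies in $(1-\eps,1+\eps)$ and all others are smaller than $\eps$. The \textbf{run} of a $D_j$-particle $C$ is the following chain $C=C^0\supset C^1\supset\cdots$. If the labels of the successors of $C^i$, divided by $\ell(C)$, are calm, then $C^{i+1}$ is the successor with the largest label. Otherwise the run stops.

\begin{lemma}[A quiet start]\label{lem:root}
Almost surely, as $t\to0$ in $D$, the label of the trunk particle at level $t$ tends to $1$, and the supremum of the labels of $D$-particles inside bushes rooted below level $t$ tends to $0$.
\end{lemma}

\begin{proof}
Let $0<t\in D_j$. In the run of the initial particle, keep the particles of level less than $t$. Let $\cL$ be the set of their successors which are not themselves kept. This is a line, its members have levels at most $t$, and they cover all points of level larger than $t$. Let $x_1\geq x_2\geq\cdots$ be its labels, completed by zeros. All the limits below are taken as $t\to0$, with $j$ depending arbitrarily on $t$.

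Let $M_r$ count the members of $\cL$ of height larger than $r$. By (T2),
\[
\PP(M_r\geq2)\to0\qquad\text{and}\qquad\limsup\PP(M_r=0)\leq\Q(H\leq r).
\]
The first limit and freshness give $x_2\to0$ in probability. Next, choose $\delta$ with $\Q_\delta(H>r)\leq1/2$. A sum of independent Bernoulli variables with parameters $p_i\leq1/2$ is odd with probability $\frac12(1-\prod(1-2p_i))\leq\frac12$. Hence
\[
\limsup\PP(x_1<\delta)\leq2\limsup\PP(M_r\neq1)\leq2\,\Q(H\leq r).
\]
As $r$ is arbitrary, $x_1$ is bounded away from $0$ in probability. So is the height of the corresponding member of $\cL$. By (T2), this member is a trunk particle with high probability, and its tree converges to $\T$. By $(\star)$, we get $x_1\to1$ in probability.

Thus the labels of $\cL$ are calm with high probability. They would not be if the run had stopped before level $t$. So with high probability the run follows the trunk up to level $t$.

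Now consider the members of $\cL$ with label smaller than $\eps$, and their first descendants in the grid with label at least $\eps$. These form a line. If it is non-empty, then with conditional probability at least $\Q_\eps(H>r)$ some member of $\cL$ with label smaller than $\eps$ has height larger than $r$. This last event has vanishing probability by (T2). Taking $r$ small, we see that the line is empty with high probability.

To sum up, with probability tending to $1$ as $t\to0$, uniformly in $j$, the $D_j$-particles of the trunk up to level $t$ have labels in $(1-\eps,1+\eps)$, and those inside bushes rooted below $t$ have labels smaller than $\eps$. These events decrease with $j$ and increase as $t$ decreases. Let $j\to\infty$, then $t\to0$, then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}]
It remains to exclude spikes. By Lemma \ref{lem:root} and upper semi-continuity, under $\Q_x$ and for $b<x$, the trunk starts with a segment on which $g>b$. This deals with $v=\rho$. If $v\neq\rho$ and $g(v)>b>0$, choose rationals with $b<\delta<g(v)$ and $0<h<|v|<h+\eps$. By Proposition \ref{prop:cover}, applied to all rational triples $(h,\delta,\eps)$, the point $v$ lies in the closure of a member of a fresh family, with label at least $\delta$ and root within distance $\eps$ of $v$. The beginning of its trunk is the required segment.
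\end{proof}

\section{The labels stay away from zero}

From now until the end of Section \ref{sec:lamperti}, the law $\Q$ is proper and satisfies (ii). By \eqref{eq:envelope} and upper semi-continuity, Lemma \ref{lem:root} becomes a statement about all levels. Almost surely, as $t\to0$,
\begin{equation}\label{eq:quiet}
\text{the trunk label at level }t\text{ tends to }1,\qquad\sup\{g(v):v\text{ in a bush rooted below }t\}\to0.
\end{equation}
For $w\in T$ and $t<|w|$, let $\ell_w(t)$ be the label of the particle at level $t$ which contains $w$. We call $t$ \textbf{singular} for $\ell_w$ if $\ell_w(t)=0$ or $\ell_w(t-)=0$. Our aim is to show that there are no singular times.

\subsection{Regularity along branches}

\begin{proposition}[C\`adl\`ag labels]\label{prop:cadlag}
The following hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item For each $\delta>0$, there is a finite bound on the size of any family of disjoint particles on each of which $g$ exceeds $\delta$ somewhere.
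\item For every $w\in T$, the function $\ell_w$ is c\`adl\`ag, has a left limit at $|w|$, and has at most countably many singular times.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\delta>0$, $\eps\in(0,1/2)$ and $j$. Define recursively a \emph{starter} to be a $D_j$-particle with label larger than $\delta$ which is not in the run of an earlier starter. The runs of the starters are disjoint chains, and they contain every $D_j$-particle with label larger than $\delta$.

Each generation of starters is a line, and is finite by Lemma \ref{lem:tight}. We may thus explore their runs one at a time. By \eqref{eq:quiet} there is $r>0$ such that, for all large $j$, each run spans at least $r$ in level with conditional probability at least $1/2$. By (T1), at most $N_r(T)$ runs do so. Hence the number $K_j$ of starters is tight, and $K=\liminf K_j$ is a.s.\ finite.

A finite set of $D$-particles lies in $D_j$ for all large $j$. So there cannot be $K+1$ disjoint $D$-particles with labels larger than $\delta$. With \eqref{eq:envelope}, this gives (a).

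Let $\delta<b<b'$ with $b'/b>(1+\eps)/(1-\eps)$. Along a line of descent, two labels above $b'$ separated by a label below $b$ belong to different runs. So the restriction of $\ell_w$ to $D$ makes at most $K$ upcrossings of $[b,b']$. Since $\delta$ and $\eps$ are arbitrary, it has left and right limits everywhere.

By (a), the supremum of $g$ over the subtrees which branch off $[\rho,w]$ near a point $v$, but not at $v$, tends to $0$. So \eqref{eq:envelope} shows that $\ell_w(t)$ is the right limit at $t$ of $\ell_w|_D$, and $\ell_w$ is c\`adl\`ag. It also shows that $g(v)=\ell_w(|v|)\vee\ell_w(|v|-)$ if $v\in(\rho,w)$ is not a branch point. Since $g(v)>0$, a singular time is either a jump time or the level of a branch point of $[\rho,w]$. There are countably many of these.
\end{proof}

\subsection{A Malthusian exponent}

The next lemma produces a moment bound from compactness alone. The embedded Galton--Watson argument in its proof goes back to Biggins \cite{Big}.

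\begin{lemma}[Monotone or Malthusian]\label{lem:malthus}
Either the labels are a.s.\ non-increasing along lines of descent, or there is $\gamma\geq0$ such that every fresh family $\cL$ of disjoint particles satisfies
\[
m_\cL(\gamma):=\E\sum_{C\in\cL}\ell(C)^\gamma\leq1.
\]
\end{lemma}

\begin{proof}
Call $\cL$ bounded if, for some constant $K$, it has at most $K$ members and its labels lie in $[\e^{-K},\e^K]$. By monotone convergence it is enough to treat bounded families.

A fresh family can be iterated, by taking a rescaled copy of it inside each of its members, independently. The logarithms of the labels then form a branching random walk, and each generation is a fresh family of disjoint particles. By the Cram\'er--Chernoff theorem, the $n$-th root of the mean number of labels at least $1$ in generation $n$ tends to $\inf_{\gamma\geq0}m_\cL(\gamma)$.

Suppose that this infimum exceeds $1$, and take $n$ for which the mean exceeds $1$. Every $n$ generations, keep only the particles whose label is at least that of their ancestor $n$ generations earlier. This is a supercritical Galton--Watson process of particles with labels at least $1$. Its size tends to infinity with positive probability, contradicting Lemma \ref{lem:tight}. So $\inf_{\gamma\geq0}m_\cL(\gamma)\leq1$ for every bounded family.

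If the labels are not a.s.\ non-increasing, then by the Markov property and right-continuity some fixed level carries a label larger than $1$ with positive probability. This gives a bounded family $\cL_0$ with $m_{\cL_0}(\gamma)\to\infty$ as $\gamma\to\infty$. Let $\cL_1,\dots,\cL_k$ be other bounded families. Choosing $\cL_i$ with probability $p_i$, independently of everything else, gives a bounded fresh family again. The functions $m_{\cL_i}$ are convex and the simplex is compact, so the minimax theorem \cite{Sio} yields
\[
\inf_{\gamma\geq0}\ \max_{0\leq i\leq k}m_{\cL_i}(\gamma)=\max_{p}\ \inf_{\gamma\geq0}\sum_{i=0}^kp_i\,m_{\cL_i}(\gamma)\leq1.
\]
The infimum on the left is attained. Thus the compact sets $\{m_{\cL_0}\leq1\}\cap\{m_\cL\leq1\}$ have the finite intersection property, and they have a common point $\gamma$.
\end{proof}

\subsection{The tagged branch}

\begin{proposition}[No return from zero]\label{prop:positive}
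Almost surely, no function $\ell_w$ has a singular time. In particular, for each $v$ in the skeleton, the labels of the particles containing $v$ are bounded away from $0$.
\end{proposition}

\begin{proof}
This is clear if the labels are non-increasing, since $D$-particles have positive labels. Otherwise let $\gamma$ be given by Lemma \ref{lem:malthus}.

\smallskip
\textbf{Step 1: Tagging.} The kernels
\[
p_h(x,f)=x^{-\gamma}\,\Q_x\Big[\sum_{h(C)=h,\ \ell(C)>0}\ell(C)^\gamma f(\ell(C))\Big]
\]
have mass at most $1$. Send the missing mass to a cemetery. By the branching property and Kolmogorov's theorem, there is a Markov process $Y$ with these kernels, started from $x$ and indexed by the levels which are regular for $\Q_x$, such that
\begin{equation}\label{eq:tag}
\widehat\E_x\big[F(Y_t:t\leq h);\ Y\text{ alive at }h\big]=x^{-\gamma}\,\Q_x\Big[\sum_{h(C)=h}\ell(C)^\gamma F(\ell(C_t):t\leq h)\Big].
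\end{equation}
Here $C_t$ is the ancestor of $C$ at level $t$. By \eqref{eq:tag}, up to a regular level, $Y$ and the ancestral label paths have the same almost sure properties. In particular $Y$ has a c\`adl\`ag version on its life interval $[0,\hat z)$, whose set of singular times is closed and countable. It is enough to show that this set is $\widehat\PP_1$-a.s.\ empty.

The laws $\widehat\PP_x$ are related by scaling. If $h\in D$ then, almost surely, all the levels of $D$ are regular for $\Q_{Y_h}$. So at any stopping time with values in $D_j$, the process restarts with law $\widehat\PP_x$, where $x$ is its current value. Let $R$ be the first singular time, and suppose for a contradiction that $\widehat\PP_1(R<\hat z)>0$.

\smallskip
\textbf{Step 2: No jump from zero.} Put $f(b)=\widehat\PP_1(R<\hat z,\ Y_{R-}=0,\ Y_R>b)$ for $b>0$. On this event, for $j$ large, there is a time in $D_j\cap[0,R)$ at which $Y<\eps$. Apply the Markov property at the first such time, use scaling, and let $j\to\infty$. This gives $f(b)\leq f(b/\eps)$, which tends to $0$ with $\eps$. Hence $Y_R=0$ a.s.\ on $\{R<\hat z\}$.

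\smallskip
\textbf{Step 3: No first excursion.} Put $q(b)=\widehat\PP_1(\sup_{t<R\wedge\hat z}Y_t>b)$. The Markov property at the first time of $D_j$ at which $Y>b$ gives, as $j\to\infty$, the inequality $q(\infty)\leq q(b)\,q(\infty)$. So $q(\infty)\in\{0,1\}$. On $\{R<\hat z\}$ the path is bounded on $[0,R]$, and therefore $q(\infty)=0$.

Let $R_j$ be the first time of $D_j$ strictly after $R$. By Step 2, $Y_{R_j}\to0$ on $\{R<\hat z\}$. The probability that $R<\hat z$ and that $Y$ exceeds $b$ after $R$, before any further singular time, is thus at most
\[
\liminf_{j\to\infty}\widehat\E_1\big[q(b/Y_{R_j});\ R_j<\hat z\big]=0.
\]
As $b>0$ is arbitrary, $R$ is a.s.\ a limit from the right of singular times.

An isolated singular time would be the first singular time after some $h\in D$. By the Markov property at $h$, there is a.s.\ none. But a non-empty countable closed subset of $[0,\hat z)$ has an isolated point, by Baire's theorem. This is the desired contradiction.
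\end{proof}

\section{The Lamperti representation}\label{sec:lamperti}

We now prove that (ii) implies (iii), by carrying out Lamperti's argument \cite{Lam72} along a canonical branch.

A particle is \emph{leading} if its label is strictly larger than that of every other particle with the same root. The particles which are leading, and whose ancestors are all leading, form a chain called the \textbf{spine}. Let $z$ be the supremum of their levels, which is positive by \eqref{eq:quiet}. For $t<z$, let $X_t$ and $v_t$ be the label and the root of the spine particle at level $t$, and put $v_z=\lim_{t\uparrow z}v_t$. The \emph{children} are the particles rooted at some $v_t$, $t\leq z$, which do not belong to the spine. Let $\eta$ record their levels and labels.

By Propositions \ref{prop:cadlag} and \ref{prop:positive}, the process $X$ is c\`adl\`ag and locally bounded away from $0$ on $[0,z)$, and finitely many children have label larger than any given $\delta$. Moreover $v_z$ is a leaf if $X_{z-}=0$.

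\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem \ref{thm:main}]\

\textbf{Step 1: The strong Markov property.} Give the $D$-particles independent uniform marks, which serve as names. Let $\cF_h$ be generated by the marks, labels and inclusion relations of the $D$-particles of level at most $h$. For $h\in D$, given $\cF_h$, the trees above level $h$ are independent with laws $\Q_\ell$. Indeed this holds for each grid $D_j$ containing $h$, and we let $j\to\infty$. By \eqref{eq:envelope}, $\cF_h$ determines the genealogy and the labels of all particles of level less than $h$. So $z$ is a stopping time of $(\cF_{t+})$, and $(X,\eta)$ is adapted.

Let $R\leq z$ be a stopping time and let $\Gamma$ be the set of particles rooted at $v_R$. Their labels are $\cF_{R+}$-measurable. We claim that
\begin{equation}\label{eq:strong}
\Gamma\text{ is fresh given }\cF_{R+}.
\end{equation}
Let $R_j$ be the first level of $D_j$ strictly above $R$. Then $\cF_{R_j}$ contains $\cF_{R+}$ and determines which particles at level $R_j$ descend from $\Gamma$. Inside these, let $\cL$ consist of the first $D_j$-particles with label at least $\delta$ and level at most $R+\eps$. By the branching property at $R_j$ and then at lines, $\cL$ is fresh given $\cF_{R+}$. Only finitely many $C\in\Gamma$ have $\ell(C)>\delta$ and $H(C)>\eps$. By right-continuity of the labels, each of them contains a member of $\cL$ for $j$ large. Lemma \ref{lem:closure} gives \eqref{eq:strong}.

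In particular, no particle rooted at $v_z$ is leading. Otherwise \eqref{eq:strong} and \eqref{eq:quiet} would extend the spine beyond $z$.

\smallskip
\textbf{Step 2: The time change.} Put $A_t=\int_0^tX_r^{-\alpha}\dd r$ and $\zeta=A_z$, and let $\tau$ be the inverse of $A$. If $X_{z-}>0$ then $\zeta<\infty$. If $X_{z-}=0$, the process is halved infinitely many times. By \eqref{eq:strong} and scaling, the increment of $A$ from one halving to the next (or to $z$) has a fixed conditional law on $(0,\infty]$. So $\zeta=\infty$ in that case.

Set $\xi_s=\log X_{\tau(s)}$ for $s<\zeta$. For finite $s\leq\zeta$, let $\y(s)$ be the sequence formed by $X_{\tau(s)}$ and the ranked labels of the children born at level $\tau(s)$, all divided by $X_{\tau(s)-}$. Here $X_z=0$ by convention. By \eqref{eq:strong} at $\tau(s)$ and scaling, on $\{s<\zeta\}$ the shifted triple
\[
\big((\xi_{s+r}-\xi_s)_{r\geq0},\ (\y(s+r))_{r>0},\ \zeta-s\big)
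\]
is independent of $\cF_{\tau(s)+}$ and has the law of $(\xi,\y,\zeta)$. In particular $\zeta$ is exponential or a.s.\ infinite. In the first case, concatenate independent copies of the triple, continuing $\xi$ each time from its finite left limit.

We obtain a pair $(\xi,\y)$ on $\mathbb{R}_+$ with stationary independent increments. So $\xi$ is a L\'evy process. For each $\eps>0$, the times at which $|\log y_0(s)|>\eps$ or $y_1(s)>\eps$ are locally finite. By It\^o's characterization \cite{Ito}, the points $(s,\y(s))$ with $\y(s)\neq(1,0,\dots)$ form a Poisson measure with some intensity $\dd s\,\bXi(\dd\y)$, and $\bXi(y_1>\eps)<\infty$.

The jumps of $\xi$ are the finite values of $\log y_0(s)$, and $\zeta$ is the first atom with $y_0=0$. The L\'evy--It\^o decomposition provides $\mathrm a$ and $\sigma^2$. Its Brownian part is independent of the Poisson measure, since they are a Brownian motion and a Poisson measure in the same filtration \cite[Theorem II.6.3]{IW}. As $z<\infty$, we have found a characteristic quadruplet for which $(X,\eta)$ has law $P_1$. It is reduced, by the definition of the spine and the end of Step 1.

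\smallskip
\textbf{Step 3: The children are fresh given $(X,\eta)$.} Let $R_1<R_2<\cdots$ be the finitely many stopping times at which children with label larger than $\delta$ are born. Consider $\E[F(X,\eta)\prod f(h(C),\T_C)]$, where the product is over these children and $F,f$ take values in $[0,1]$. Apart from the factors born at $R_1$, the integrand is a function of $\cF_{R_1+}$ and of the subtree above the spine particle at $R_1$. By \eqref{eq:strong}, each factor born at $R_1$ may be replaced by $\Q_{\ell(C)}(f(h(C),\cdot))$, which is a function of $\eta$. Repeat this at $R_2,R_3,\dots$, and let $\delta\to0$.

\smallskip
\textbf{Step 4: Conclusion.} Apply the same decomposition inside each child, and iterate. By Steps 2 and 3, the resulting processes $(X^u,\eta^u)$ have the law described in Section \ref{sec:gluing}. The union $T^\circ\subset T$ of the corresponding segments is isometric to their gluing. So the quadruplet is compact.

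Let $v$ be in the skeleton. Each time $[\rho,v]$ leaves the segment of an individual, it enters one of its children. The labels of these children are bounded away from $0$ by Proposition \ref{prop:positive}. By Lemma \ref{lem:null} this happens finitely many times, so $v\in T^\circ$. Hence $T$ is the completion of $T^\circ$. The decoration $g$ and the glued decoration have no spikes and give the same label to every particle. They coincide by \eqref{eq:envelope}.

Finally, in the tree glued from a reduced quadruplet, the segment of the ancestor is the spine. So $\Q$ determines the law of $(X,\eta)$, and hence $(\mathrm a,\sigma^2,\bXi)$. This proves uniqueness.
\end{proof}

\section{Compactness and the cumulant}

This section proves Theorem \ref{thm:cumulant}. For the first part we bound the time that a branch can spend at a given scale, an idea taken from \cite{AHS}. The random walk estimate that we need holds without any moment.

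\begin{lemma}[Occupation below a barrier]\label{lem:green}
Let $\hat\xi$ be a possibly killed L\'evy process, other than the unkilled constant process. There is $c<\infty$ such that, for all $x\leq K$ and every interval $I$ of length $1$, the process started from $x$ spends a mean time at most $c(1+K-x)$ in $I$ before exceeding $K$.
\end{lemma}

\begin{proof}
Write each time as $n+t$ with $t\in[0,1)$, and condition on the increment over $[n,n+t]$. It then suffices to bound $\sum_n\PP_x(\max_{i\leq n}\hat\xi_i\leq K,\ \hat\xi_n\in I)$, uniformly in $I$. Split the walk when it first attains its maximum, and reverse time in the second part. The sum becomes
\[
\int_{[0,K-x]}U^+(\dd r)\,U^-(I-x-r),
\]
where $U^+$ and $U^-$ are the renewal measures of the strict ascending and weak descending ladder heights. These possibly defective laws differ from $\delta_0$. So both renewal measures give uniformly bounded mass to unit intervals.
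\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cumulant}(i)]
If there are no births, the tree is a segment. Suppose that there are births and that $\kappa(0)\leq0$. By \eqref{eq:mean}, the mean number of children is at most $1$. This number is not a.s.\ equal to $1$, because the quadruplet is reduced. So the tree is a finite union of segments. We may now assume that $\kappa(0)>0\geq\kappa(\gamma)$ for some $\gamma>0$.

Measure time along the branches of $T^\circ$ with the L\'evy clock $\int X^{-\alpha}\dd t$. Let $Z_s$ be the set of individuals alive at L\'evy time $s$. For $u\in Z_s$, let $(V^u_r)_{r\leq s}$ be the logarithm of the label along its ancestral line. Generation $n$ contributes $\e^{s\psi(\gamma)}(s\phi(\gamma))^n/n!$ to $\E\sum_{u\in Z_s}\e^{\gamma V^u_s}$, so this mean equals $\e^{s\kappa(\gamma)}$. The branching property then gives the many-to-one formula (see \cite{BM})
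\begin{equation}\label{eq:many}
\E\sum_{u\in Z_s}\e^{\gamma V_s^u}F(V^u_r:r\leq s)=\E\big[F(\hat\xi_r:r\leq s);\ \hat\xi\text{ alive at }s\big],
\end{equation}
where $\hat\xi$ is a L\'evy process killed at rate $-\kappa(\gamma)$. It is not constant, since otherwise all labels would equal $1$ and $\kappa$ would be constant. The process $\sum_{u\in Z_s}\e^{\gamma V^u_s}$ is a non-negative supermartingale, so the labels are a.s.\ bounded. It is thus enough to work on the event $E_K$ that they never exceed $\e^K$, for a fixed $K>0$.

Let $L_k$ be the time spent by $\hat\xi$ in $I_k=[-k,-k+1]$ before exceeding $K$. By Lemma \ref{lem:green}, its mean is at most $b_k=c(1+K+k)$ from any starting point. The strong Markov property gives
\[
\E(L_k-k^3)^+\leq b_k\,2^{-\lfloor k^3/2b_k\rfloor}.
\]
Count the $u\in Z_s$ whose path has stayed below $K$, is currently in $I_k$, and has already spent more than $k^3$ in $I_k$. If $E_K$ holds and some branch spends L\'evy time more than $k^3+1$ in $I_k$, the integral over $s$ of this count is at least $1$. By \eqref{eq:many}, this has probability at most $\e^{\gamma k}\,\E(L_k-k^3)^+$, which is summable in $k$. So a.s.\ on $E_K$, for $k_0$ large, the length of any branch on which the label is at most $\e^{-k_0}$ is bounded by
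\[
\eps(k_0)=\sum_{k>k_0}(k^3+1)\,\e^{-\alpha(k-1)}.
\]

Formula \eqref{eq:many} and Lemma \ref{lem:green} also show that, on $E_K$, the total L\'evy time spent by all individuals above any $\delta>0$ has finite mean. The corresponding length is then finite too. By Lemma \ref{lem:null}, finitely many individuals exceed $\e^{-k_0}$. With their ancestors they form a compact set, and every point of $T$ is within $\eps(k_0)$ of it. Since $\eps(k_0)\to0$, the tree is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cumulant}(ii)]
Since $\kappa(0)>0$, there are births. The children of the ancestor form a fresh family $\cL$ of disjoint particles, and $m_\cL(\gamma)>1$ for all $\gamma\geq0$ by \eqref{eq:mean}. By Lemma \ref{lem:malthus}, the labels are non-increasing.

Fix $\gamma>0$ and a bounded subfamily $\cL'$, with integer constant $K$, such that $m=m_{\cL'}(\gamma)>1$. Iterate it $n$ times. For some integer $k\in[1,nK]$, the mean number of labels in $[\e^{-k},\e^{-k+1}]$ is at least $m^n\e^{\gamma(k-1)}/(nK)$. This exceeds $\e^{\gamma k}$ if $n$ is large.

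Keeping only these particles and iterating again, we get a Galton--Watson process with bounded offspring and mean larger than $\e^{\gamma k}$. Its generation $j$ is a fresh family of disjoint particles with labels at least $\e^{-kj}$. With positive probability it has at least $\e^{\gamma kj}$ members for all large $j$. Choose $r$ with $\Q(H\geq r)\geq1/2$. By the Borel--Cantelli lemma, on that event a quarter of these members eventually have height at least $r\e^{-\alpha kj}$. By (T1), the lower Minkowski dimension is then at least $\gamma/\alpha$.
\end{proof}

\section{Back to Galton--Watson trees}

It remains to realize every compact quadruplet as a scaling limit. The invariance principles of \cite{BCR} require $\kappa$ to take negative values, so we use a direct coupling. Types are always rounded downwards, so that the discrete tree is dominated by the continuous one.

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{thm:main}]
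By the implications already proved, we may assume that the quadruplet is reduced. Put $b=\min(\alpha,2/3)$ and $w_m=m^{\alpha-b}\geq1$ for $m\geq1$.

\smallskip
\textbf{Step 1: The offspring laws.} Let $(\ell_i)$ be the labels at level $m^{-b}$ under $\Q$. Let $\tilde\pi_m$ be the law of the finitely many positive terms of $(\lceil m\ell_i\rceil-1)_i$.

If $\kappa>0$ everywhere, we add a truncation. In that case the labels are non-increasing, so $\bXi(y_1>1)=0$. We can thus choose integers $K_m\geq1$ tending to infinity such that
\begin{equation}\label{eq:Km}
K_m^{1+\alpha}\,\bXi(y_1>1/K_m)\leq\log m.
\end{equation}
We keep the term $i$ only if $\ell_i>1/K_m$ and $\#\{j:\ell_j\geq\ell_i\}\leq K_m$.

Under $\pi_m$, the offspring has law $\tilde\pi_m$ with probability $1/w_m$, and is a single child of type $m$ otherwise. Type $0$ is not used. Let $\tilde\T_n$ be the $\tilde\pi$-tree started from type $n$, in which an individual of type $m$ has length $w_m/n^\alpha$ and decoration $m/n$. Then $\T_n$, with $a_n=n^\alpha$, is obtained from $\tilde\T_n$ by replacing the factors $w_m$ by independent geometric variables with the same means.

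\smallskip
\textbf{Step 2: Convergence of $\tilde\T_n$.} We build $\tilde\T_n$ from a tree $\T$ with law $\Q$. Each individual $u$ has a type $m_u$ and a particle $C_u$, and we put $\theta_u=m_u/(n\ell(C_u))$. The ancestor has type $n$ and the initial particle. The children of $u$ are the sub-particles $C'$ of $C_u$ at level
\[
h(C_u)+\Delta_u,\qquad\Delta_u=m_u^{-b}\,\ell(C_u)^\alpha=n^{-b}\,\theta_u^{-b}\,\ell(C_u)^{\alpha-b}.
\]
They receive the types $\lceil n\theta_u\ell(C')\rceil-1$, and are discarded according to the rules of Step 1. By the Markov property, this tree has the right law. A child $u'$ of $u$ satisfies
\begin{equation}\label{eq:theta}
\theta_u-\frac{1}{n\,\ell(C_{u'})}\leq\theta_{u'}\leq\theta_u\leq1.
\end{equation}
The length of $u$ is $\theta_u^\alpha\Delta_u\leq\Delta_u$, and it lies between $n^{-\alpha}$ and $(\sup g)^{\alpha-b}n^{-b}$. Its decoration is $\theta_u\ell(C_u)\leq g(o(C_u))$. In particular there are at most $1+n^\alpha H(T)$ generations, and the tree is finite.

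Fix $\eps>0$. The hypograph of $\T$ is compact and $g$ has no spikes. So there is a finite list of non-degenerate vertical segments in the skeleton with the following property: for each $v\in T$, one of them lies within distance $\eps$ of $v$ and satisfies $g>g(v)-\eps$ throughout. Let $S$ be the subtree spanned by the root and these segments. The particles disjoint from $S$ have height at most $\eps$. By Proposition \ref{prop:positive}, those meeting $S$ have labels bounded below by some $\delta>0$.

Consider the individuals with $C_u\cap S\neq\varnothing$. As long as $\theta_u\geq1/2$, the increment $\Delta_u$ is of order $n^{-b}$. So there are $O(n^b)$ generations of them, and \eqref{eq:theta} gives $\theta_u=1-O(n^{b-1})$ uniformly. For $n$ large, no child meeting $S$ is discarded. In the truncated case this uses $K_m\to\infty$ and Proposition \ref{prop:cadlag}(a). The points $o(C_u)$ of these individuals are therefore $o(1)$-dense in $S$, and their mutual distances differ by $o(1)$ from those in $\tilde\T_n$.

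Any other individual descends from a first ancestor whose particle is disjoint from $S$. Both in $\tilde\T_n$ and in $T$, it is within $\eps+o(1)$ of the parent of that ancestor. Hence the map sending the segment of $u$ to $o(C_u)$ has distortion at most $4\eps+o(1)$ and has $(\eps+o(1))$-dense image. The decoration of $u$ is at most the value of $g$ at its image. Conversely, each $v\in T$ is within $\eps$ of the image of an individual with decoration at least $g(v)-\eps-o(1)$. Letting $\eps\to0$, we get $d_{\mathbb H}(\tilde\T_n,\T)\to0$ a.s.

If $\alpha\leq2/3$, then $w_m=1$ and the proof is complete. From now on $b=2/3$.

\smallskip
\textbf{Step 3: Counting individuals.} Let $M_n$ be the number of individuals of $\tilde\T_n$. We claim that $\log M_n=o(n^{2/3})$ in probability. If $\kappa(\gamma)\leq0$ for some $\gamma$, then by \eqref{eq:super} the sum of $m_u^\gamma$ over a generation has mean at most $n^\gamma$. This bounds the mean size of each generation, and there are at most $1+n^\alpha H(T)$ of them. The claim follows.

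In the truncated case, the types strictly decrease along lines of descent. Two particles at level $t$ can have labels larger than $1/K$ only if the ancestor has had a child with such a label by time $t$. As $X\leq1$, these births occur at rate at most $K^\alpha\,\bXi(y_1>1/K)$. By \eqref{eq:Km}, the mean number of children under $\tilde\pi_m$ is at most $1+m^{-2/3}\log m$. By induction,
\[
\E M_n\leq n\prod_{m\leq n}\big(1+m^{-2/3}\log m\big)\leq n\exp\big(3n^{1/3}\log n\big),
\]
which proves the claim.

\smallskip
\textbf{Step 4: Geometric lengths.} Condition on $\T$. Along any ancestral line of $\tilde\T_n$, the numbers $w_{m_u}$ have maximum $O(n^{\alpha-2/3})$ and sum $O(n^\alpha)$. A geometric variable divided by its mean has uniformly bounded exponential tails. By Bernstein's inequality, the replacement of Step 1 changes the rescaled length of this line by more than $\eps$ with probability at most $2\exp(-cn^{2/3})$, where $c>0$ depends only on $\T$ and $\eps$. By Step 3 and a union bound, with high probability no junction changes level by more than $\eps$. Hence $d_{\mathbb H}(\T_n,\tilde\T_n)\to0$ in probability.
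\end{proof}

\section{Examples}

We end with an example of case (ii) of Theorem \ref{thm:cumulant}, and two examples showing that the hypotheses of Theorem \ref{thm:main} are needed.

\begin{example}[A scaling limit with infinite cumulant]\label{ex:exotic}
Take $\alpha=1$, $\mathrm a=-1$, $\sigma^2=0$ and
\[
\int\bXi(\dd\y)F(\y)=\int_0^{1/2}\e^{1/y}\,F(1,y,0,0,\dots)\,\dd y.
\]
This quadruplet is reduced, and $\kappa\equiv\infty$. An individual born with label $x$ has label $x-t$ at age $t$, and its whole subtree has height $x$. It has finitely many children with label larger than any given $\delta$, and initial labels are at least halved at each generation. So finitely many individuals exceed $\delta$, and the tree is compact. By Theorem \ref{thm:main}, it is a scaling limit of Galton--Watson trees with integer types.

A child of the ancestor with parameter $y$, born less than $y/4$ before level $1/2$, has label at least $y/4$ at that level. Since $\int_0^{1/2}y^{1+\gamma}\e^{1/y}\dd y=\infty$, inequality \eqref{eq:super} fails for every $\gamma$. So no quadruplet with $\min\kappa\leq0$, reduced or not, produces this tree.
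\end{example}

\begin{example}[Spikes]\label{ex:spikes}
Decorate $[0,1]$ by $g(t)=1-t$, and double $g$ at the points of a Poisson process with intensity $\dd t/(1-t)$. This law is proper and Markov for $\alpha=1$, but it has spikes. By Theorem \ref{thm:main}, it is neither glued from a quadruplet nor a scaling limit.
\end{example}

\begin{example}[A vanishing decoration]\label{ex:zero}
Let an individual of type $m\geq1$ have two children, of types $m-1$ and $0$. Let an individual of type $0$ have either no child or two children of type $0$, with equal probabilities. With $a_n=n$, the limit is the segment $[0,1]$ decorated by $1-t$, on which a Poisson family of Brownian trees with decoration $0$ is grafted. It is not glued from a quadruplet, because its decoration vanishes on part of the skeleton.
\end{example}

\end{document}
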